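\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Implicit Representations and Factorial Properties:\\ Modular Decomposition and Bounded Chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is at most factorial if it contains $2^{O(n\log n)}$ labelled graphs with $n$
vertices. Atminas, Collins, Lozin and Zamaraev showed that a hereditary class is at most factorial
whenever its prime graphs are, and that $(P_7,H)$-free bipartite graphs form an at most factorial
class for every $H$ with at most 6 vertices. We strengthen the tool and extend the application.
First, if the prime graphs of a hereditary class lie in a hereditary class with an implicit
representation, then the whole class has an implicit representation. If only the prime graphs
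themselves are known to have one, codes of length $O(\log n\log\log n)$ suffice.
Second, we replace the absence of $P_7$ by the absence of long chordless cycles and determine the
exceptions exactly. For $k\ge 6$ and a bipartite graph $H$ with at most 6 vertices, the class of
$H$-free bipartite graphs of chordality at most $k$ is at most factorial if and only if $H\ne C_6$
and the bipartite complement of $H$ is acyclic. The proof also covers three infinite families of
forbidden graphs.
\end{abstract}

\section{Introduction}

One way to store a graph is to give each vertex a binary code so that the adjacency of two vertices
can be read from their codes alone. A class admits an {\it implicit representation} \cite{KNR} if one
decoding rule serves all its graphs and the codes in an $n$-vertex graph have length $O(\log n)$.
Such a class contains $2^{O(n\log n)}$ labelled graphs with $n$ vertices, i.e.\ it is {\it at most
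factorial}. The converse fails even for hereditary classes \cite{HH}, so the two properties have to
be studied separately.

Atminas, Collins, Lozin and Zamaraev \cite{ACLZ} developed tools for both. Their first tool reduces
the question of factorial speed to prime graphs. Unlike their covering lemmas, it has no counterpart
for implicit representations. They applied the tools to bipartite graphs of bounded {\it chordality}
(the length of a longest chordless cycle), and in particular to $P_7$-free bipartite graphs, whose
chordality is at most 6. They proved that $(P_7,H)$-free bipartite graphs form an at most factorial
class for every $H$ with at most 6 vertices.

Lozin and Zamaraev \cite{LZ} later showed that $H$ is not needed: the class of $P_7$-free bipartite
graphs is factorial. This does not extend to $P_8$ \cite{Allen} or to bounded chordality
\cite{Spinrad95}. In these larger classes the second forbidden graph matters. For bounded
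chordality, several families of forbidden graphs are treated in \cite{ACLZ}. Harms and Zamaraev
\cite{HZ} handled the classes that also exclude a half-graph and the bipartite complements of long
cycles, and further results on chordal bipartite graphs appear in \cite{AAALZ}. These results do not
cover, for instance, the domino or $C_4+K_2$, which are treated in \cite{ACLZ} only together with $P_7$.

In the present paper we prove the following.
\begin{itemize}
\item {\it Let $k\ge 6$ and let $H$ be a bipartite graph with at most 6 vertices. The class of $H$-free
bipartite graphs of chordality at most $k$ is at most factorial if and only if $H\ne C_6$ and the
bipartite complement of $H$ is acyclic} (Theorem~\ref{thm:main}). On the way we settle three infinite
families of forbidden graphs (Theorems~\ref{thm:O11}--\ref{thm:D}).
\item {\it Implicit representations are preserved by modular decomposition, and more generally by
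decompositions of bounded width} (Theorem~\ref{thm:width} and Corollary~\ref{cor:modular}). Under the
weaker assumption that only the prime graphs themselves are represented implicitly, we obtain codes
of length $O(\log n\log\log n)$ (Theorem~\ref{thm:literal}).
\end{itemize}
Both results stop short of what we believe to be true. We do not classify forbidden graphs of
arbitrary size, and we do not remove the factor $\log\log n$. Section~\ref{sec:tools} contains the
tools, Section~\ref{sec:appl} the applications, and Section~\ref{sec:concl} the open problems.

\medskip
All graphs are finite and simple, and logarithms are of base 2. We write $m(u,v)=1$ if $u$ and $v$ are
adjacent and $m(u,v)=0$ otherwise, $N(v)$ for the neighbourhood of $v$, and $G+H$ for a disjoint union.
A class is {\it hereditary} if it is closed under taking induced subgraphs, and {\it superfactorial} if
it is not at most factorial. A {\it module} is a set $M$ such that every vertex outside $M$ is adjacent
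to all of $M$ or to none of it. A graph is {\it prime} if its only non-empty modules are single
vertices and the whole vertex set.

A bipartite graph comes with its two parts $A$ and $B$. An induced copy of a bipartite graph must
respect the parts, which may be interchanged. We denote by $\overline N(v)$ the set of non-neighbours
of $v$ in the opposite part, by $\widetilde G$ the bipartite complement of $G$, and by $O_{p,q}$ the
bipartite complement of $K_{p,q}$.

\section{Tools}\label{sec:tools}

\subsection{Codes of variable length}

To pass through many levels of a decomposition, we need short codes for vertices that stand for large
sets. Weighted codes of this kind have been constructed for particular classes, for example for planar
and minor-closed classes \cite{planar,minor}. We show that they exist in every hereditary class with an
implicit representation. The first step is a standard consequence of the Sauer--Shelah lemma
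\cite{Sauer,Shelah}.

\begin{lemma}\label{lem:traces}
For every at most factorial hereditary class $X$ there is an integer $\delta$ with the following
property. If $G\in X$, $t\ge 2$ and $T$ is a set of at most $t$ vertices of $G$, then there are at most
$t^\delta$ different sets $N(v)\cap T$.
\end{lemma}

\begin{proof}
Suppose that every subset of an $s$-element set $S\subseteq V(G)$ has the form $N(v)\cap S$. Then at
least $2^s-s$ vertices outside $S$ have pairwise different neighbourhoods in $S$. Label $S$ by
$1,\ldots,s$ and choose an ordered $s$-tuple of these vertices. This gives at least $(2^s-2s)^s$
labelled graphs in $X$ with $2s$ vertices. Hence $s$ is bounded by a constant $s_0$, and the
Sauer--Shelah lemma gives at most $(t+1)^{s_0}\le t^{2s_0}$ sets $N(v)\cap T$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $Y$ be a hereditary class admitting an implicit representation. There is a decoding rule with the
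following property. For every $G\in Y$ and all numbers $r(v)\ge 2$ with $\sum_{v\in V(G)}1/r(v)\le 1$,
the vertices of $G$ can be given codes that determine adjacency, the code of $v$ having length
$O(\log r(v))$.
\end{lemma}

\begin{proof}
For $j\ge 0$, let $t_j=2^{2^j}$ and $T_j=\{v: r(v)\le t_j\}$, so that $|T_j|\le t_j$. Group the vertices
outside $T_j$ by their neighbourhoods in $T_j$ and choose a representative in each group. Let $G_j$ be
the subgraph induced by $T_j$ and these representatives. By Lemma~\ref{lem:traces}, $G_j$ has at most
$t_j^{\delta+1}$ vertices. Since $G_j\in Y$, it has an implicit representation with codes of length
$O(2^j)$.

Let $j(v)$ be the least $j$ with $v\in T_j$. The vertex $v$ records $j(v)$, its own code in $G_{j(v)}$,
and the code of its representative in $G_j$ for each $j<j(v)$. The total length is
$O(2^{j(v)})=O(\log r(v))$. If $j(u)\le j(v)$, then $m(u,v)$ is determined by the codes that $u$ and $v$
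have recorded for $G_{j(u)}$.
\end{proof}

\subsection{Modular decomposition}

A {\it decomposition tree} of a graph $G$ is a rooted tree whose leaves are the vertices of $G$ and whose
other nodes have at least two children. For a node $x$, let $V_x$ be the set of leaves below $x$. The
{\it classes} of $x$ are the maximal subsets of $V_x$ whose vertices have the same neighbours outside
$V_x$. The {\it width} of the tree is the largest number of classes of a node. Fix a representative in
every class. The {\it quotient} $G_x$ at an internal node $x$ is the subgraph induced by the
representatives of the classes of the children of $x$.

\begin{theorem}\label{thm:width}
Let $w$ be a constant and $Y$ a hereditary class admitting an implicit representation. The graphs that
have a decomposition tree of width at most $w$ with all quotients in $Y$ admit an implicit representation.
\end{theorem}

\begin{proof}
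We split the vertex set recursively, starting with $U=V(G)$. Given $U$ with $|U|\ge 2$, let $x$ be a
lowest node with $|U\cap V_x|>|U|/2$. This node is not a leaf. Let $U_0=U\setminus V_x$, and let
$U_1,U_2,\ldots$ be the non-empty sets $U\cap V_y$, where $y$ is a child of $x$, in non-increasing order
of size. Every $U_i$ has at most $|U|/2$ vertices, and $i\le |U|/|U_i|$ for $i\ge 1$.

Let $G'\in Y$ be the subgraph of $G_x$ induced by the representatives coming from the children that meet
$U$. To each representative coming from the child that contains $U_i$, assign the number
$r=w|U|/|U_i|$. These numbers satisfy the conditions of Lemma~\ref{lem:weighted}, which we apply to $G'$.
Now every $v\in U$ appends a record to its code.
\begin{itemize}
\item If $v\in U_0$, it records the number $0$ and, for each class of $x$, whether it is adjacent to that
class.
\item If $v\in U_i$ with $i\ge 1$, it records $i$, the class of $x$ containing $v$, and the code in $G'$
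of the representative of its class in the corresponding child.
\end{itemize}
We then treat each $U_i$, including $U_0$, in the same way.

Since $|U|/|U_i|\ge 2$, the record of a vertex of $U_i$ has length $O(\log(|U|/|U_i|))$. These logarithms
add up to $\log n$ along the recursion, so every code has length $O(\log n)$.

To find $m(u,v)$, take the first pair of records in which the numbers $i$ differ. If $u\in U_0$, its record
gives its adjacency to the class of $v$, and symmetrically if $v\in U_0$. Otherwise $u$ and $v$ lie below
different children of $x$. Then they are adjacent exactly when their representatives are, and this is
determined by the codes in $G'$.
\end{proof}

For binary trees, Theorem~\ref{thm:width} recovers the implicit representation of graphs of bounded
clique-width \cite{Spinrad03}, in view of \cite{Rao}. For width 1 we use the following form of Gallai's
theorem \cite{Gallai}. Every graph has a decomposition tree of width 1, its {\it modular decomposition},
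in which each quotient is prime, complete or edgeless. Moreover, every non-empty module is either a set
$V_x$, or a union of sets $V_y$ over some children $y$ of a node with a complete or edgeless quotient. In
particular, a module that meets $V_x$ either contains $V_x$ or is contained in it.

Adding all complete and all edgeless graphs to $Y$, we obtain the counterpart of Corollary~1 of \cite{ACLZ}.

\begin{cor}\label{cor:modular}
Let $X$ be a hereditary class. If the prime graphs of $X$ belong to a hereditary class admitting an
implicit representation, then $X$ admits an implicit representation.
\end{cor}

Theorem~1 of \cite{ACLZ} assumes less: if $X$ is hereditary and contains $2^{O(n\log n)}$ prime graphs
with $n$ vertices, then $X$ is at most factorial. Under the analogous assumption, Lemma~\ref{lem:weighted}
is unavailable, because the graphs $G_j$ need not be prime. We can still come within a factor of
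$\log\log n$.

\begin{theorem}\label{thm:literal}
Let $X$ be a hereditary class whose prime graphs admit an implicit representation. Then the $n$-vertex
graphs in $X$ can be given codes of length $O(\log n\log\log n)$ that determine adjacency.
\end{theorem}

\begin{proof}
By the theorem just quoted, $X$ is at most factorial. Let $\delta$ be given by Lemma~\ref{lem:traces}.

For $T\subseteq V(G)$, call a pair of vertices {\it $T$-visible} if some module that meets $T$ contains
exactly one vertex of the pair. Let $\ell(t,n)$ be the least length for which there is a decoding rule,
depending on $t$ and $n$, with the following property. For every $G\in X$ with at most $n$ vertices and
every $T$ with $|T|\le t$, the vertices of $G$ can be given codes of this fixed length that determine the
adjacency of every $T$-visible pair. We prove two inequalities for $t\ge 2$. In both we may assume that
$T\ne\emptyset$ and $|V(G)|\ge 2$, and we use the modular decomposition of $G$.

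\begin{itemize}
\item[(1)] $\ell(t^2,n)\le 2\ell(t,n)+O(\log n)$.

Let $|T|\le t^2$. Call a node $x$ {\it heavy} if it is the root or $|V_x\cap T|>t$. Choose one vertex of
$T$ below each lowest heavy node. The chosen vertices form a set $T^*$ with $|T^*|\le t$ that meets $V_x$
for every heavy $x$. For a vertex $v$, let $p(v)$ be its lowest heavy ancestor and $c(v)$ the child of
$p(v)$ with $v\in V_{c(v)}$. The vertex $v$ records
\begin{itemize}
\item the names of $p(v)$ and $c(v)$, and the code of $c(v)$ in the quotient at $p(v)$, which is complete,
edgeless or a prime graph in $X$;
\item its code for the graph $G[V_{c(v)}]$ and the set $T\cap V_{c(v)}$;
\item its code for the graph $G$ and the set $T^*$.
\end{itemize}
The first item has length $O(\log n)$ and each of the others has length $\ell(t,n)$.

Let $u,v$ be $T$-visible. If $c(u)=c(v)$, the module witnessing this lies inside $V_{c(v)}$, so the second
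item determines $m(u,v)$. If $p(u)=p(v)$ and $c(u)\ne c(v)$, the first item does. If $p(u)\ne p(v)$, one of
the modules $V_{p(u)}$ and $V_{p(v)}$ contains exactly one of $u,v$. The pair is then $T^*$-visible, and
the third item applies.

\item[(2)] $\ell(t,n)\le \ell(t,t^{\delta+3})+O(\log n)$.

Let $|T|\le t$. For a vertex $v$, let $x(v)$ be the lowest node with $v\in V_{x(v)}$ and
$V_{x(v)}\cap T\ne\emptyset$, and put $S(v)=V_{x(v)}\cap T$. Any two sets $S(v)$ are nested or disjoint, so
there are fewer than $2|T|$ of them. Group the vertices outside $T$ by the pair $(N(v)\cap T,S(v))$, and
let $v'$ be a fixed representative of the group of $v$. For $v\in T$, put $v'=v$. The vertices $v'$ induce
a graph $G'$ with at most $t+2t^{\delta+1}\le t^{\delta+3}$ vertices.

The vertex $v$ records the code of $v'$ for $G'$ and $T$, the name of $S(v)$, and the depth of $x(v)$. If
$v\notin T$, it also records the bit $m(s,v)$ for one vertex $s\in S(v)$. Let $u,v$ be $T$-visible.

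Suppose first that $S(u)\ne S(v)$, say $S(v)\not\subseteq S(u)$. Then $v\notin V_{x(u)}$ and likewise
$v'\notin V_{x(u')}$. For any $s\in S(u)$ we have
\[
m(u,v)=m(s,v)=m(s,v')=m(u',v').
\]
The module $V_{x(u')}\cap V(G')$ shows that $u',v'$ is $T$-visible in $G'$, so this value can be decoded.

Suppose now that $S(u)=S(v)$. We may assume that $x(u)$ equals $x(v)$ or lies below it, and then
$v\notin T$. We claim that $m(u,v)$ is the bit $m(s,v)$ recorded by $v$. If $x(u)\ne x(v)$, this holds
because the module $V_{x(u)}$ contains $u$ and $s$ but not $v$.

If $x(u)=x(v)=x$, the children of $x$ containing $u$ and $v$ contain no vertex of $T$. The module witnessing
visibility is therefore properly contained in $V_x$ and meets at least two children of $x$. Hence it is a
union of children, the quotient at $x$ is complete or edgeless, and $u$ and $v$ lie below different
children. So do $s$ and $v$, and the claim follows.
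\end{itemize}

Put $t_j=2^{2^j}$ and $\lambda_j=\ell(t_j,t_j^{\delta+3})$. Then $\lambda_0=O(1)$, and (1) followed by (2)
gives $\lambda_{j+1}\le 2\lambda_j+O(2^j)$. Thus $\lambda_j=O((j+1)2^j)$. Given an $n$-vertex graph, take
the least $j$ with $t_j\ge n$ and let $T=V(G)$, so that every pair is $T$-visible. Adding $j$ to each code
makes the decoding rule independent of $n$.
\end{proof}

\subsection{Known results}

We collect the results needed in the next section. The first is the theorem on functional vertices, in the
relaxed form described in Section~2.4 of \cite{ACLZ}. Call a vertex $y$ {\it $c$-functional} if there are
disjoint sets $U$ and $R$, each of at most $c$ vertices other than $y$, such that $m(y,z)$ is a fixed Boolean
function of the values $m(u,z)$, $u\in U$, for all $z\notin U\cup R\cup\{y\}$. In particular, if $c\ge1$ and
$|N(x)\Delta N(y)|\le c$ for some $x\ne y$, then $y$ is $c$-functional.

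\begin{lemma}[\cite{ACLZ}]\label{lem:functional}
Let $X$ be a hereditary class, $Z$ an at most factorial class and $c$ a constant. If every graph in
$X\setminus Z$ has a $c$-functional vertex, then $X$ is at most factorial.
\end{lemma}

\begin{lemma}[\cite{Allen}]\label{lem:Allen}
If $H\ne P_7$ and both $H$ and $\widetilde H$ are acyclic, then the class of $H$-free bipartite graphs is at
most factorial.
\end{lemma}

\begin{lemma}[\cite{KO}, see also \cite{ACLZ}]\label{lem:KO}
For all $p$ and $k$ there is $d=d(p,k)\ge 1$ such that every non-empty $K_{p,p}$-free bipartite graph $G$ of
chordality at most $k$ has a vertex of degree at most $d$. Consequently, $G$ has at most $d|V(G)|$ edges, and
these graphs admit an implicit representation.
\end{lemma}

A class of bipartite graphs is {\it stable} if, for some $s$, none of its graphs has vertices
$a_1,\ldots,a_s$ and $b_1,\ldots,b_s$ with $m(a_i,b_j)=1$ and $m(a_j,b_i)=0$ whenever $i<j$.

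\begin{lemma}[\cite{HZ}]\label{lem:HZ}
A stable class of bipartite graphs that is $C_t$-free and $\widetilde C_t$-free for all sufficiently large
even $t$ admits an implicit representation.
\end{lemma}

\section{Applications}\label{sec:appl}

Let $X_k(H)$ denote the class of $H$-free bipartite graphs of chordality at most $k$. We begin with two
necessary conditions, which hold for forbidden graphs of any size.

\begin{lemma}\label{lem:lower}
Let $k\ge 6$. If $H$ contains an induced $C_6$ or $\widetilde H$ contains a cycle, then $X_k(H)$ is
superfactorial.
\end{lemma}

\begin{proof}
In the first case, $X_k(H)$ contains all chordal bipartite graphs, whose number is $2^{\Theta(n\log^2 n)}$
\cite{Spinrad95}.

In the second case, let $G$ be a bipartite graph of girth greater than $\max\{8,|V(H)|\}$. Then $\widetilde G$
is $H$-free. It also has chordality at most 6, because $\widetilde C_8=C_8$ and $\widetilde C_t$ contains a
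$C_4$ for $t\ge 10$. For some $\varepsilon>0$ and all large $n$, there is such a graph $G$ with $n$ vertices and
at least $n^{1+\varepsilon}$ edges \cite{Erdos}. The bipartite complements of its spanning subgraphs are
$2^{n^{1+\varepsilon}}$ or more different members of $X_k(H)$.
\end{proof}

In the next three subsections, $p\ge 2$ and $k$ are arbitrary, and $d=d(p,k)$ is given by Lemma~\ref{lem:KO}.

\subsection{$(K_{p,p}+O_{1,1})$-free bipartite graphs of bounded chordality}

\begin{theorem}\label{thm:O11}
The class $X_k(K_{p,p}+O_{1,1})$ is at most factorial.
\end{theorem}

\begin{proof}
Let $G$ be a graph in the class with at least three vertices. Choose a vertex $a$ maximizing
$h=|\overline N(a)|$. If $h\le 1$, any two vertices $x,y$ in the same part satisfy $|N(x)\Delta N(y)|\le 2$.
So assume that $h\ge 2$.

For $b\in\overline N(a)$, the vertices $a$ and $b$ are isolated in $G[\overline N(a)\cup\overline N(b)]$, and
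hence this subgraph is $K_{p,p}$-free. It has at most $2h$ vertices. Counting its edges with
Lemma~\ref{lem:KO} gives
\[
\sum_{b'\in\overline N(a)}|N(b')\setminus N(b)|\le 2dh .
\]
Now sum over $b\in\overline N(a)$. The numbers $|N(b)\Delta N(b')|$, taken over the $\binom h2\ge h^2/4$ pairs in
$\overline N(a)$, add up to at most $2dh^2$. One of them is at most $8d$, and Lemma~\ref{lem:functional} applies.
\end{proof}

\subsection{$(K_{p,p}+K_2)$-free bipartite graphs of bounded chordality}

\begin{theorem}\label{thm:K2}
The class $X_k(K_{p,p}+K_2)$ is at most factorial.
\end{theorem}

\begin{proof}
Let $G$ be a graph in the class and put $q=2p^2$.

\medskip\noindent
{\it Case 1: $G$ has an induced matching $x_1y_1,\ldots,x_qy_q$}, where $x_i\in A$ and $y_i\in B$. Call a vertex
{\it full} if it has $q$ neighbours in the matching, {\it light} if it has fewer than $p$, and {\it exceptional}
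otherwise. The vertices of the matching are light.

\begin{itemize}
\item[(1)] {\it Each part contains at most $p2^q$ exceptional vertices.} Otherwise $p$ exceptional vertices, say
in $B$, have the same neighbours in the matching. They form a $K_{p,p}$ with $p$ of these neighbours, and they
have a common non-neighbour $x_i$. This $K_{p,p}$ and the edge $x_iy_i$ induce the forbidden graph.

\item[(2)] {\it The light vertices induce a $K_{p,p}$-free graph.} The vertices of a light $K_{p,p}$ have
neighbours in at most $2p(p-1)<q$ edges of the matching. Any other edge of the matching would complete the
forbidden graph.
\end{itemize}

Apply Lemma~\ref{lem:KO} to the light vertices that have a light neighbour. We obtain a light vertex $r$, say in
$A$, with at least one and at most $d$ light neighbours. Let $b$ be one of them. Let $U$ consist of $p$ vertices
$x_i$ that are not adjacent to $b$. Note that $r\notin U$.

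\begin{itemize}
\item[(3)] {\it Fewer than $p$ full vertices of $B$ are non-adjacent to $r$.} Otherwise $p$ of them, together with
$U$ and the edge $rb$, induce the forbidden graph.
\end{itemize}

Let $R$ consist of the exceptional vertices of $B$, the light neighbours of $r$, and the full vertices of $B$ not
adjacent to $r$. Then $|R|\le p2^q+d+p$. A vertex outside $U\cup R\cup\{r\}$ is adjacent to $r$ exactly when it is a
full vertex of $B$, that is, exactly when it is adjacent to all of $U$. Therefore $r$ is $(p2^q+d+p)$-functional.

\medskip\noindent
{\it Case 2: $G$ has no induced matching with $q$ edges.} Put $c=(4d+1)q$.

\begin{itemize}
\item[(4)] {\it For every edge $ab$, the graph $G[\overline N(a)\cup\overline N(b)]$ has a vertex cover of size at
most $c$.} This graph is $K_{p,p}$-free. Let $M$ be a matching in it. Join two members of $M$ if $G$ has an edge
between them. By Lemma~\ref{lem:KO}, the ends of any $s$ members of $M$ span at most $2ds$ edges. So every non-empty
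subgraph of the auxiliary graph has a vertex of degree at most $4d$, and $M$ contains an induced matching of size at
least $|M|/(4d+1)$. Thus $|M|<c$, and the claim follows from K\"onig's theorem.
\end{itemize}

Suppose that two vertices $a,a'$ in the same part are such that $P=N(a)\setminus N(a')$ and $Q=N(a')\setminus N(a)$
both have more than $2c$ vertices. Fix $b\in P$ and apply (4) to the edge $ab$. Every $b'\in Q$ outside the cover
satisfies $|N(b')\setminus N(b)|\le c$, so this inequality fails for at most $c$ vertices $b'\in Q$. Symmetrically,
for each $b'\in Q$, the inequality $|N(b)\setminus N(b')|\le c$ fails for at most $c$ vertices $b\in P$. Since
$c|P|+c|Q|<|P||Q|$, some pair satisfies both, and then $|N(b)\Delta N(b')|\le 2c$.

If there are no such $a,a'$, then $G$ does not contain the union of two stars $K_{1,2c+1}$ with centres in the same
part as an induced subgraph. This forest is isomorphic to its bipartite complement, so $G$ belongs to an at most
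factorial class by Lemma~\ref{lem:Allen}. Lemma~\ref{lem:functional} completes the proof.
\end{proof}

\subsection{$D(p)$-free bipartite graphs of bounded chordality}

Let $D(p)$ be obtained from $K_{2,p}$ by attaching a pendant vertex to each of the two vertices of its first part.
In a $D(p)$-free bipartite graph, two vertices with at least $p$ common neighbours have nested neighbourhoods.

\begin{theorem}\label{thm:D}
The class $X_k(D(p))$ admits an implicit representation and hence is at most factorial.
\end{theorem}

\begin{proof}
Let $G$ be a graph in the class. Order each part by non-decreasing degree, and say that $v'$ is {\it above} $v$ if
$v'$ comes later and $N(v)\subseteq N(v')$. If $v$ has degree at least $p$, then of any two vertices above $v$, one is
above the other. So in each part the vertices of degree at least $p$ form a rooted forest, in which the ancestors of
$v$ are the vertices above it. The {\it depth} of $v$ is the number of its ancestors. We split $A$ into $p+1$ sets.

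\begin{itemize}
\item[(1)] {\it The vertices of degree less than $p$.} Each of them can list its neighbours.

\item[(2)] {\it For each $i=0,\ldots,p-2$, the vertices of depth $i$.} No one of them is above another, so any two have
fewer than $p$ common neighbours. Together with $B$ they induce a $K_{p,p}$-free graph, which has an implicit
representation by Lemma~\ref{lem:KO}.

\item[(3)] {\it The vertices of depth at least $p-1$.} Let $a$ be one of them. Every vertex of $N(a)$ is adjacent to
$a$ and to all its ancestors. Hence the vertices of $N(a)$ have degree at least $p$ and pairwise nested neighbourhoods.
If $b$ is the first of them, then $N(a)$ consists of $b$ and its ancestors. Number the forest on $B$ in depth-first
order. It suffices that $a$ records the number of $b$, and that each vertex of this forest records the interval formed
by itself and its descendants.
\end{itemize}

Each vertex of $A$ records the set it belongs to and its code for that set. Each vertex of $B$ records its codes for all
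$p+1$ sets.
\end{proof}

\subsection{Domino-free bipartite graphs of bounded chordality}

The {\it domino} is a cycle of length 6 with one chord joining opposite vertices. The ordered set of maximal bicliques of
a domino-free graph was studied in \cite{AVJ}. We show that under bounded chordality its diagram has linear size. We need
the following observation, in the spirit of the path argument of Gy\'arf\'as \cite{Gyarfas}.

\begin{lemma}\label{lem:cover}
Let $k\ge 4$ and let $G$ be a bipartite graph of chordality at most $k$ with at least one edge. Then there are a
non-isolated vertex $y$ and a set $S$ of fewer than $k$ other vertices of the same part such that all but at most one of
the neighbours of $y$ have a neighbour in $S$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$ be a longest induced path and let $y=v_r$. A neighbour $z\ne v_{r-1}$ of $y$ does not extend the path,
so it is adjacent to some $v_i$ with $i\le r-2$. For the largest such $i$, the cycle $v_i,\ldots,v_r,z$ is chordless, whence
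$r-i+2\le k$. Take for $S$ the vertices $v_i$ with $r-k+2\le i\le r-2$ that lie in the part of $y$.
\end{proof}

\begin{theorem}\label{thm:domino}
For every $k$, the class $X_k(\mathrm{domino})$ is at most factorial.
\end{theorem}

\begin{proof}
We may assume that $k\ge 4$. For a graph $G$ in the class, let ${\cal F}(G)$ be the family of non-empty sets that are
intersections of one or more neighbourhoods $N(a)$, $a\in A$. A {\it covering pair} of a family consists of two members
$C\subsetneq C'$ with no member strictly between them. The members of ${\cal F}(G)$ are the $B$-sides of the maximal
bicliques with two non-empty sides. Therefore interchanging $A$ and $B$ reverses the inclusion order, and changes neither
the number of members nor the number of covering pairs.

\begin{itemize}
\item[(1)] {\it Two members of ${\cal F}(G)$ contained in a common member are nested or disjoint.} Both lie in some $N(h)$
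with $h\in A$. Any two sets $N(a)\cap N(h)$ and $N(a')\cap N(h)$ are nested or disjoint. Otherwise $a,a',h$, a vertex of the
intersection and a vertex of each difference would induce a domino. It follows that every member contained in $N(h)$ is one
of these sets.

\item[(2)] {\it Let ${\cal E}\subseteq{\cal F}(G)$ be closed under non-empty intersections, and let
$Z\in{\cal F}(G)\setminus{\cal E}$ be contained in a member of $\cal E$. Then adding $Z$ to $\cal E$ increases the number of
covering pairs by at most one.} Let $P$ be the smallest member of $\cal E$ containing $Z$. The only new covering pair with $Z$
at the bottom is $(Z,P)$. Consider a new covering pair $(C,Z)$. A member of $\cal E$ strictly between $C$ and $P$ would be
nested with $Z$ by (1). This is impossible, since $Z$ covers $C$ and $P$ is smallest. So $(C,P)$ was a covering pair of
$\cal E$, and it ceases to be one.
\end{itemize}

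We prove by induction on $n=|V(G)|$ that ${\cal F}(G)$ has at most $(k+1)n$ members and at most $2kn$ covering pairs. This is
clear if $G$ has no edges. Otherwise take $y$ and $S$ from Lemma~\ref{lem:cover}. By symmetry, assume that $y\in A$. Put
$Y=N(y)$ and ${\cal F}_0={\cal F}(G-y)$. Call a member of ${\cal F}(G)$ {\it new} if it is not in ${\cal F}_0$. Every new member
is $Y$ or has the form $Y\cap Z_0$ with $Z_0\in{\cal F}_0$.

Suppose first that $Y\subseteq N(h)$ for some $h\ne y$. If $Z_0\in{\cal F}_0$ meets $Y$, then $Z_0\cap N(h)\in{\cal F}_0$ is nested
with $Y$ by (1). Hence $Y\cap Z_0$ is $Y$ or belongs to ${\cal F}_0$. So only $Y$ can be new, and by (2) the number of covering
pairs grows by at most one.

Suppose now that there is no such $h$. Then $Y$ is a maximal member of ${\cal F}(G)$. Let $Y_1,\ldots,Y_s$ be the maximal members
properly contained in $Y$. They are pairwise disjoint by (1).

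\begin{itemize}
\item[(3)] {\it $s\le k$.} For $h\in S$, the set $N(h)\cap Y$ is empty or lies within a single $Y_i$. These sets cover all of $Y$
except at most one vertex.

\item[(4)] {\it Every new member is one of $Y,Y_1,\ldots,Y_s$.} Let $Z=Y\cap Z_0$ be a new member other than $Y$, and let
$Z\subseteq Y_i$. Write $Y_i=Y\cap Z_1$ with $Z_1\in{\cal F}_0$. The members $Z_0\cap Z_1$ and $Y_i$ both contain $Z$ and lie in
$Z_1$, so they are nested. If $Z_0\cap Z_1\subseteq Y_i$, then $Z=Z_0\cap Z_1$ is not new. Hence $Y_i\subseteq Z_0$ and $Z=Y_i$.
\end{itemize}

Add the new sets $Y_i$ to ${\cal F}_0$ one at a time. Each of them lies in a member of ${\cal F}_0$, and by (4) every intermediate
family is closed under non-empty intersections. By (2), this adds at most $k$ covering pairs. Finally, adding $Y$ creates $s\le k$
more. This completes the induction.

To describe $G$, we give its bipartition and the diagram of ${\cal F}(G)$, as a directed graph with $O(n)$ nodes and arcs. For each
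non-isolated $a\in A$ we name the node $N(a)$. For each non-isolated $b\in B$ we name the smallest member containing $b$. Then $a$
and $b$ are adjacent exactly when the node of $b$ equals, or lies below, the node of $a$. The description has $O(n\log n)$ bits.
\end{proof}

\subsection{Forbidden graphs with at most 6 vertices}

It is proved in \cite[Section 3.1]{ACLZ} that $X_k(H)$ is at most factorial for every $k$ when $H$ is one of the following graphs:
\begin{itemize}
\item $Q(2)$, which is $K_{2,3}$ with a pendant vertex attached to a vertex of degree 2;
\item $L(s,p)+O_{0,1}$, where $L(s,p)$ is $K_{2,p}$ with $s$ pendant vertices attached to one vertex of the first part, and the
isolated vertex is added to the second part;
\item $N(p)$, which is $L(1,p)$ with an isolated vertex added to the first part;
\item $M(p)$, which is $L(1,p)$ with a new vertex attached to its pendant vertex;
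\item $\cal A$, which is $C_4$ with pendant vertices attached to two adjacent vertices.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $k\ge 6$ and let $H$ be a bipartite graph with at most 6 vertices. The class of $H$-free bipartite graphs of chordality at most
$k$ is at most factorial if and only if $H\ne C_6$ and $\widetilde H$ is acyclic.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:lower}. Assume that they hold. If $H$ is acyclic, Lemma~\ref{lem:Allen} applies.
Otherwise $H$ contains a $C_4$, with parts $\{u_1,u_2\}$ and $\{w_1,w_2\}$. Adding isolated vertices to $\widetilde H$ keeps it
acyclic and can only enlarge $X_k(H)$. So we may assume that $H$ has exactly two more vertices, $x$ and $y$.

Suppose that $x$ and $y$ lie in the same part, say with $w_1$ and $w_2$. They are not both isolated, since $\widetilde H$ has no
$C_4$. If $N(u_1)$ and $N(u_2)$ are not nested, then $H=D(2)$ and Theorem~\ref{thm:D} applies. If they are nested, then $H$ is an
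induced subgraph of $L(2,4)+O_{0,1}$.

Suppose that $x$ and $y$ lie in different parts and have $i$ and $j$ neighbours in the $C_4$, respectively, where $i\le j$. Then $H$
is given by the following table.
\[
\begin{array}{c|c|c}
(i,j) & x,y \text{ non-adjacent} & x,y \text{ adjacent}\\ \hline
(0,0) & C_4+O_{1,1} & C_4+K_2\\
(0,1) & N(2) & M(2)\\
(0,2) & \text{an induced subgraph of } N(3) & Q(2)\\
(1,1) & {\cal A} & \text{domino}\\
(1,2) & Q(2) & K_{3,3}-e\\
(2,2) & K_{3,3}-e & K_{3,3}
\end{array}
\]
The graphs $C_4+O_{1,1}$, $C_4+K_2$ and the domino are covered by Theorems~\ref{thm:O11}, \ref{thm:K2} and~\ref{thm:domino}, and
$K_{3,3}$ by Lemma~\ref{lem:KO}. Apart from $K_{3,3}-e$, the other entries are covered by the list above.

The class $X_k(K_{3,3}-e)$ is stable. Indeed, in the configuration from the definition with $s=6$, the vertices
$a_1,a_2,a_4,b_3,b_5,b_6$ induce $K_{3,3}-e$. The class is also $\widetilde C_t$-free for even $t\ge 12$, because the vertices of
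$C_t$ in positions $1,2,4,6,9,11$ induce the bipartite complement of $K_{3,3}-e$. Hence Lemma~\ref{lem:HZ} applies.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

By Lemma~\ref{lem:lower}, for $k\ge 6$ the class $X_k(H)$ can be at most factorial only if $\widetilde H$ is a forest with no induced
$3K_2=\widetilde C_6$. Theorem~\ref{thm:main} shows that this condition is sufficient when $H$ has at most 6 vertices. It is also
sufficient for the families of Theorems~\ref{thm:O11}--\ref{thm:D}, for those of \cite{ACLZ}, and for $H=P_7$ \cite{LZ}. We expect
that there are no other obstructions, but we have not been able to prove this.

\begin{conjecture}
For every $k\ge 6$ and every bipartite graph $H$, the class $X_k(H)$ is at most factorial if and only if $\widetilde H$ is a
$3K_2$-free forest.
\end{conjecture}

A natural next case is that in which $\widetilde H$ consists of two stars and arbitrarily many isolated vertices.

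Two further questions concern implicit representations. The proofs of Theorems~\ref{thm:K2} and~\ref{thm:domino} bound only the number
of graphs, and we do not know whether these classes admit implicit representations. We also do not know whether the factor $\log\log n$
in Theorem~\ref{thm:literal} can be removed. By Corollary~\ref{cor:modular}, it can be removed whenever the induced subgraphs of the prime
graphs in the class admit an implicit representation.

\end{document}
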